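\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\CC}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Rigidity of Trace Relations and Partition Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\abstract{Trace relations were recently proposed to determine the partition functions of $S_N$ orbifolds, with evidence for $N\le4$ in a quantum mechanical cluster model~\cite{source}. We prove the proposal for all $N$: every relation of that model follows from $N$ Cayley--Hamilton identities and the particle-number constraint. We then show that a stronger statement holds in the full orbifold CFT, for any compact unitary seed. Its collective operator algebra exists for complex $N$, and admits no relations unless $N$ is a non-negative integer. At integer $N$, any one nonzero trace relation generates all the others and forces the Hecke form of the partition function.}
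\maketitle

\section{Introduction}

At large $N$ the single traces of a matrix, vector or $S_N$ theory generate a Fock space. At finite $N$ they obey trace relations, which remove states from it~\cite{loop}. De Mello Koch, Jevicki and Zheng~\cite{source} proposed that for $S_N$ orbifolds this reduction produces the grand canonical Hecke form~\cite{DMVV,Bantay}
\begin{equation}
\sum_{N\ge0}p^NZ_N=\exp\Big[\sum_{n\ge1}p^n\,T_nZ\Big].\label{eq:hecke}
\end{equation}
They worked in a cluster model, which retains the support and center of mass of each cycle and replaces the operator product by a joining rule. They listed relations for $N\le4$ and assumed that the resulting pattern persists. This leaves open whether the relations are complete, how many of them are needed, and what happens in the CFT itself.

We answer these questions in three steps. Proposition 1 gives a complete and irredundant set of identities for the cluster model at every $N$. Proposition 2 gives all trace relations of the orbifold CFT, including excited, spinning and non-BPS operators. Our main result, Proposition 3, is that the CFT relations are \emph{rigid}. Continue $N$ to a complex parameter $\nu$ in the operator product of the collective fields, and impose any nonempty set of nontrivial relations. Then either every operator vanishes, or $\nu=N$ is a non-negative integer and the result is exactly the $S_N$ orbifold. In particular, setting a single twist operator of length greater than $N$ to zero implies all the nonlinear exclusions, and with them \eqref{eq:hecke}.

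Several ingredients are known. Formula \eqref{eq:hecke} is due to~\cite{DMVV}. The cutoff on total cycle length is the form of the stringy exclusion principle~\cite{MS} introduced by de Boer~\cite{deBoer}; see~\cite{LeeLi} for a recent bulk account. The identities for one cluster size are classical~\cite{BR,Domokos}. Products of class sums were organized by their overlaps in~\cite{IK}, and the $N$ dependence of twist correlators is developed in~\cite{JMR,LM,PRR,BKM,grand}. For cohomology rings, the analogue of Proposition 2 is contained in the stability results of~\cite{LQW,QW}; see also~\cite{AT}. Continuation in $N$ and the associated null states are discussed for other groups in~\cite{BinderRychkov,CdMK}. The closest analogue of Proposition 3 that we know is the uniqueness of the nontrivial tensor ideal of Deligne's category ${\rm Rep}(S_N)$~\cite{CO,Coulembier}. That result concerns tensors with free indices. Here only $S_N$ singlets may be used to pass from one relation to another, and the proof relies on the stress tensor.

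Throughout, $[N]=\{1,\dots,N\}$, $(x)_k=x(x-1)\cdots(x-k+1)$, and $\Pi(S)$ is the set of partitions of a set $S$.

\section{Trace Relations of the Cluster Model}

Let $R$ be the unital commutative algebra of observables of one cluster. The two cases of~\cite{source} are $R=\CC[x_1,x_2]$ and a six-dimensional algebra of BPS channels. A configuration is a partition $\pi\in\Pi([N])$ with one copy of $R$ on each block. The invariant observables form the algebra
\begin{equation}
\mathcal M_N=\Big(\bigoplus_{\pi}R^{\otimes\pi}\Big)^{S_N}
=\bigoplus_{\sum_r rm_r=N}\ \bigotimes_r S^{m_r}R,\qquad S^mR=(R^{\otimes m})^{S_m}.\label{eq:micro}
\end{equation}
Write $f^{(C)}$ for $f\in R$ placed on the block $C$. The collective traces and the cluster densities are
\begin{equation}
A_n(f)\big|_\pi=\sum_{C\in\pi}\binom{|C|}{n}f^{(C)},\qquad
\rho_r(f)\big|_\pi=\sum_{C\in\pi,\ |C|=r}f^{(C)}.
\end{equation}
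We set $A_n=0$ for $n>N$. The remaining variables are related by the invertible transformation
\begin{equation}
A_n=\sum_{r=n}^N\binom rn\rho_r,\qquad \rho_r=\sum_{n=r}^N(-1)^{n-r}\binom nrA_n.
\end{equation}

The relations found in~\cite{source} state that the disjoint-support part $D_{n_1,\dots,n_s}$ of $A_{n_1}(f_1)\cdots A_{n_s}(f_s)$ vanishes when $\sum_jn_j>N$. All of these can be written in closed form. For nonempty $B\subset[s]$ put $f_B=\prod_{j\in B}f_j$, $n_B=\sum_{j\in B}n_j$, and
\begin{equation}
\mu_B(r)=\frac{(r)_{n_B}}{\prod_{j\in B}n_j!},\qquad
b_B(r)=\sum_{\sigma\in\Pi(B)}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B'\in\sigma}\mu_{B'}(r).
\end{equation}
The number $\mu_B(r)$ counts disjoint placements of the supports labelled by $B$ inside one $r$-cluster. With commuting variables obeying $t_j^2=0$, the value of $D$ on $\pi$ is therefore the coefficient of $t_1\cdots t_s$ in
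\begin{equation}
\prod_{C\in\pi}\Big(1+\sum_Bt_B\,\mu_B(|C|)f_B^{(C)}\Big)=\exp\sum_B t_B\sum_rb_B(r)\rho_r(f_B).
\end{equation}
Hence
\begin{equation}
D_{n_1,\dots,n_s}(f_1,\dots,f_s)=\sum_{\sigma\in\Pi([s])}\prod_{B\in\sigma}\sum_rb_B(r)\rho_r(f_B).\label{eq:D}
\end{equation}
For two pairs, $b_{\{1,2\}}(r)=-\binom r2-6\binom r3$, which gives $D_{2,2}=A_2(f)A_2(g)-A_2(fg)-6A_3(fg)$ as in~\cite{source}.

A much shorter list suffices. For any linear symbol $\rho$ define the polarized Cayley--Hamilton polynomials
\begin{equation}
F_s[\rho](f_1,\dots,f_s)=\sum_{g\in S_s}{\rm sgn}(g)\prod_{\text{cycles }B\text{ of }g}\rho(f_B),\qquad F_0=1.
\end{equation}

\paragraph{Proposition 1.} \emph{For every $N\ge1$ the traces $A_1,\dots,A_N$ generate $\mathcal M_N$, and the ideal of all relations among them is generated by}
\begin{equation}
A_1(1)=N,\qquad F_{\lfloor N/r\rfloor+1}[\rho_r]=0\quad(r=1,\dots,N),\label{eq:CH}
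\end{equation}
\emph{with arbitrary arguments in $R$. If $\dim R>1$, none of the $N$ Cayley--Hamilton identities can be omitted.}

\paragraph{Proof.} Consider first the polynomial algebra $\Sym R$ generated by one symbol $\rho(f)$. A new label can be added to a permutation either as a fixed point or after one of the old labels. This gives
\begin{equation}
F_{s+1}(f,f_1,\dots,f_s)=\rho(f)F_s(f_1,\dots,f_s)-\sum_{j=1}^sF_s(f_1,\dots,ff_j,\dots,f_s).\label{eq:rec}
\end{equation}
The leading term of $F_s$ is $\rho(f_1)\cdots\rho(f_s)$. The $F_s$, evaluated on multisets of basis elements of $R$, thus form a basis of $\Sym R$. By \eqref{eq:rec}, the span of those with $s>k$ is an ideal, and it is generated by $F_{k+1}$.

Now evaluate on $m$ clusters, $\rho(f)\mapsto\sum_{i=1}^mf^{(i)}$. Induction with \eqref{eq:rec} shows that $F_s$ becomes the sum of $f_1^{(i_1)}\cdots f_s^{(i_s)}$ over distinct indices. This is zero for $m<s$, and it runs over a basis of $S^sR$ for $m=s$. The evaluation on $m=0,\dots,k$ is therefore block triangular with invertible diagonal blocks. We obtain the known isomorphism of algebras (compare~\cite{BR,Domokos})
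\begin{equation}
\Sym R/(F_{k+1})\cong\bigoplus_{m=0}^kS^mR,\qquad \rho(1)=m\ \text{ on }S^mR.
\end{equation}

Different Cayley--Hamilton identities in \eqref{eq:CH} involve disjoint sets of variables. The quotient by all of them is consequently the sum of $\bigotimes_rS^{m_r}R$ over $0\le m_r\le\lfloor N/r\rfloor$. On each summand $A_1(1)-N$ is the number $\sum_rrm_r-N$. Imposing the linear constraint deletes the summands where this number is nonzero, and leaves exactly \eqref{eq:micro}.

Finally, omit the identity for $\rho_r$ and choose any partition $(m_1,m_2,\dots)$ of $N$. All the other relations hold in
\begin{equation}
\big[\Sym R/(\rho_r(1)-m_r)\big]\otimes\bigotimes_{r'\ne r}S^{m_{r'}}R .
\end{equation}
The first factor is a polynomial ring. For $f\notin\CC1$, the polynomial $F_s[\rho_r](f,\dots,f)$ has nonzero leading term $\rho_r(f)^s$ in it. So the omitted identity is not a consequence of the others. \hfill$\square$

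\paragraph{$N=2$:} The identities are $F_3[A_1-2A_2]=0$ and $A_2(f)A_2(g)=A_2(fg)$. Thus $e=A_2(1)$ is a projector and $\rho_1(1)=2-2e$. From \eqref{eq:rec},
\begin{equation}
0=F_3[\rho_1](1,1,g)=(\rho_1(1)-2)(\rho_1(1)-1)\rho_1(g)=2e\rho_1(g).
\end{equation}
Multiplication by $A_2(f)$ yields the mixed relation $A_1(g)A_2(f)=2A_2(fg)$.

\paragraph{$N=4$:} The whole list of~\cite{source} follows from $A_1(1)=4$ and
\begin{equation}
F_5[A_1-2A_2+3A_3-4A_4]=F_3[A_2-3A_3+6A_4]=F_2[A_3-4A_4]=F_2[A_4]=0.
\end{equation}

We can now compute the partition function at every $N$. Let $R$ be graded, with character $\chi(q)$. Give an $r$-cluster in the state $f$ the energy $e_r+\alpha_r\deg f$. On the collective variables this Hamiltonian is
\begin{equation}
H=\delta+\sum_re_r\rho_r(1),\qquad \delta\rho_r(f)=\alpha_r(\deg f)\rho_r(f),
\end{equation}
with $\delta$ a derivation. For homogeneous arguments the relations \eqref{eq:CH} are eigenvectors of $\delta$, so $H$ acts on the quotient. Proposition 1 gives
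\begin{equation}
\sum_{N\ge0}p^NZ_N(q)=\exp\Big[\sum_{r,l\ge1}\frac{p^{rl}}{l}\,q^{le_r}\chi(q^{l\alpha_r})\Big].\label{eq:clusterZ}
\end{equation}
The oscillator model has $\alpha_r=-e_r=1/r$ and $Z=q^{-1}\chi$. Collecting terms with $rl=n$ gives \eqref{eq:hecke}, with $T_nZ=\frac1n\sum_{r|n}rZ(q^{n/r^2})$. The BPS model has $\alpha_r=1$, $e_r=2r-2$ and $\chi=1+4q^2+q^4$. Both grand partition functions of~\cite{source} thus follow from \eqref{eq:CH} for all $N$.

\section{Trace Relations of the Orbifold CFT}

Consider a unitary seed CFT with $c=\bar c>0$ and state space $\cH$. We take it to be compact, meaning that it has a unique vacuum $\Omega$ and finitely many states below any dimension $\Delta=h+\bar h$. A state will always be a finite combination of states of definite dimension. We write formulas for a bosonic seed and comment on fermions in Section~\ref{sec:one}.

For a finite set $S$ of copies, let $W(S)=\bigoplus_gW_g$ be the sum of the twisted sectors over all permutations $g$ of $S$, before projecting to singlets. The orbifold state space is $\cH_N=W([N])^{S_N}$. We take as input the following standard properties of the construction~\cite{DMVV,BHS,LM}.
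\begin{enumerate}
\item[(i)] $W_g$ is the tensor product of spaces $W_\gamma$ over the cycles $\gamma$ of $g$, including fixed points. For an $r$-cycle, $W_\gamma\cong\cH$. A seed weight $h$ becomes $\frac hr+\frac c{24}(r-\frac1r)$, and the $\gamma$-invariant states have $h-\bar h\in r\mathbb Z$.
\item[(ii)] The operator product $u*v=u(1)v(0)|0\rangle$, taken with a fixed choice of cuts, sends $W_g\times W_{g'}$ to series of states of $W_{gg'}$. It commutes with relabelling of copies and factorizes over disjoint sets of copies. The vacuum obeys $\Omega*v=v$ and $u*\Omega=e^{P}u$, with $P=L_{-1}+\bar L_{-1}$.
\item[(iii)] The two-point function $\langle u,v\rangle$, which is the vacuum coefficient of $u*v$, pairs $W_{\gamma^{-1}}$ and $W_\gamma$ nondegenerately. The associated inner product is positive.
\item[(iv)] An untwisted operator $a^{(i)}(z)$ of copy $i$ acts only on the cycle containing $i$. There it is the seed operator, conformally transported to the covering plane $t=z^{1/r}$.
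\end{enumerate}
No values of twist three-point functions will be needed.

The single traces of length $r$ are labelled by the $S_r$-invariant states in $\bigoplus_\gamma W_\gamma$, where $\gamma$ runs over the $r$-cycles on $[r]$. Call this space $U_r$. For $r=1$ we keep only the states with $\Delta>0$. The collective Fock space is
\begin{equation}
\cF=\Sym\Big(\bigoplus_{r\ge1}U_r\Big)=\bigoplus_{k\ge0}\cF_k .
\end{equation}
A monomial $u_1\cdots u_s$ with $u_j\in U_{r_j}$ has \emph{support} $k=\sum_jr_j$, and we identify it with $u_1\otimes\cdots\otimes u_s\in W([k])$. Let $K$ be the operator equal to $k$ on $\cF_k$. If $\Delta_1$ is the gap of the seed, (i) shows that states of $U_r$ have $\Delta\ge r\min(\Delta_1,c/16)>0$. Hence $\cF$ has finitely many states of each dimension.

For any $w\in W(S)$ define the orbifold state
\begin{equation}
D_N(w)=\sum_{\iota:S\hookrightarrow[N]}\iota(w),
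\end{equation}
with vacua on the unused copies. On monomials this defines a map $\ev_N:\cF\to\cH_N$, the CFT version of the disjoint products \eqref{eq:D}.

Next fix $\nu\in\CC$. Every state of $W(S)$ is a sum of products over cycles in which each fixed point carries either $\Omega$ or a state of $U_1$. Suppose such a product has $j$ vacuum copies, and other factors $v_1,\dots,v_s$ occupying $k$ copies. Define
\begin{equation}
[\,v_1\otimes\cdots\otimes v_s\otimes\Omega^{\otimes j}\,]=(\nu-k)_j\;\bar v_1\cdots\bar v_s\in\cF_k,\label{eq:bracket}
\end{equation}
where $\bar v$ is the average of $v$ over relabellings of its copies. At $\nu=N$ the prefactor counts the placements of the vacuum copies, so $D_N(w)=\ev_N[w]$.

A \emph{matching} $M$ of $[k]$ and $[k']$ identifies a subset of one with a subset of the other. Place monomials $w\in\cF_k$ and $w'\in\cF_{k'}$ on the glued set, fill their unused copies with vacua, and call their product $w*_Mw'$. The collective operator product is
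\begin{equation}
w\star w'=\sum_M\,[\,w*_Mw'\,].\label{eq:star}
\end{equation}
A pair of injections into $[N]$ is the same thing as a matching together with an injection of the glued set. By (ii),
\begin{equation}
\ev_N(w\star w')=\ev_N(w)*\ev_N(w')\qquad\text{at }\nu=N.\label{eq:hom}
\end{equation}
The coefficients in \eqref{eq:star} are polynomials in $\nu$. Thus $\star$ is the orbifold operator product with its exact $N$ dependence, but with no trace relation imposed. For example, the bare twist $\sigma=\sigma_{12}\in U_2$ obeys
\begin{equation}
\sigma\star\sigma=(e^P\sigma)\,\sigma+4\,[\sigma_{12}*\sigma_{23}]+2\,[\sigma_{12}*\sigma_{12}],
\end{equation}
which replaces the cluster rule $A_2A_2=D_{2,2}+6A_3+A_2$.

The terms of largest and smallest support in a product with a single trace are universal.

\paragraph{Lemma 1.} \emph{For $u\in U_r$ and $w\in\cF_k$,}
\begin{equation}
u\star w=(e^Pu)\,w+\dots+(\nu-k+r)_r\;\partial_uw,\label{eq:extreme}
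\end{equation}
\emph{where the omitted terms have support strictly between $k+r$ and $k-r$. The derivation $\partial_u$ sends $v\in U_r$ to $r!\langle u,v\rangle$ and annihilates $U_{r'}$ for $r'\ne r$.}

\paragraph{Proof.} A matching with $t$ pairs involves $k+r-t$ copies. Only the empty matching reaches support $k+r$, and it gives the first term.

Let $w$ be a monomial, and take components of $u$ and $w$ with permutations $\gamma$ and $g$. An unmatched copy $i$ of $w$ cannot become a vacuum copy. If it is a fixed point, it factors out with its excited state unchanged. If $g(i)\ne i$, then $\gamma g(i)\ne i$, because $\gamma$ fixes $i$. The support is therefore at least $k-t\ge k-r$.

Equality requires that all $r$ copies of $u$ are matched and end in the vacuum. Then $g=\gamma^{-1}$ on these copies, so they are the copies of one factor $v\in U_r$ of $w$. There are $r!$ such matchings, and each gives $\langle u,v\rangle\Omega^{\otimes r}$ times the other factors. Equation \eqref{eq:bracket} supplies the coefficient $(\nu-k+r)_r$. \hfill$\square$

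\medskip
In the same way, an unmatched copy of either monomial prevents $w*_Mw'$ from containing the vacuum. The two-point function of $w\in\cF_k$ and $w'\in\cF_{k'}$ thus comes from the complete matchings alone. In radial quantization it reads
\begin{equation}
\langle w|w'\rangle_\nu=\delta_{kk'}\,(\nu)_k\sum_{g\in S_k}\langle w|g\,w'\rangle.\label{eq:norm}
\end{equation}
The sum is a free Fock space inner product, positive definite and independent of $\nu$.

For states of definite dimension, let $:\!uw\!:$ be the component of $u\star w$ of dimension $\Delta_u+\Delta_w$. Choose an ordered basis of single traces of definite length and dimension. The \emph{multi-traces} are the nested products $:\!u_1\cdots u_s\!:$ with $u_1\le\dots\le u_s$. A \emph{trace relation} is a linear combination of multi-traces that vanishes in the orbifold.

\paragraph{Proposition 2.} \emph{The multi-traces form a basis of $\cF$ for every $\nu$. At $\nu=N$ they span $\cH_N$, and the space of all trace relations is}
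\begin{equation}
\cI_N=\ker\ev_N=\bigoplus_{k>N}\cF_k .
\end{equation}

\paragraph{Proof.} By Lemma 1, $:\!u_1\cdots u_s\!:$ equals $u_1\cdots u_s$ plus terms of lower support. This triangular system can be inverted, which proves the first statement and expresses each monomial through multi-traces. Any $x\in\cH_N$ equals $D_N(x)/N!=\ev_N[x]/N!$, so $\ev_N$ is onto. It annihilates $\cF_k$ for $k>N$, since no injection $[k]\hookrightarrow[N]$ exists. On $\bigoplus_{k\le N}\cF_k$ it is injective, because \eqref{eq:norm} is positive definite there. \hfill$\square$

\medskip
Let $Z_N$ be the trace of $q^{L_0-Nc/24}\bar q^{\bar L_0-Nc/24}$ on $\cF/\cI_N$, with $q=e^{2\pi i\tau}$. A state of support $k$ contributes for all $N\ge k$. In the generating function this sum over $N$ restores the oscillator of $\Omega$ that was omitted from $U_1$. If $d(h,\bar h)$ are the seed degeneracies, (i) gives
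\begin{equation}
\sum_Np^NZ_N=\prod_{r\ge1}\ \prod_{h-\bar h\in r\mathbb Z}\Big(1-p^rq^{(h-c/24)/r}\,\bar q^{(\bar h-c/24)/r}\Big)^{-d(h,\bar h)}.
\end{equation}
Take the logarithm and impose the spin condition with $\frac1r\sum_{b=0}^{r-1}e^{2\pi ib(h-\bar h)/r}$, as in~\cite{DMVV}. The result is \eqref{eq:hecke} with the full Hecke operator
\begin{equation}
T_nZ(\tau)=\frac1n\sum_{lr=n}\sum_{b=0}^{r-1}Z\Big(\frac{l\tau+b}{r}\Big).\label{eq:fullhecke}
\end{equation}
The sum over $b$ implements level matching, which the cluster model does not see.

The same partition functions control the null states. Let $d_N(\Delta)$ and $d_\infty(\Delta)$ count the states of dimension $\Delta$ in $\cH_N$ and in $\cF$. By \eqref{eq:norm}, the Gram determinant of the multi-traces of dimension $\Delta$ is
\begin{equation}
{\det}_\Delta(\nu)=C_\Delta\prod_{N\ge0}(\nu-N)^{\,d_\infty(\Delta)-d_N(\Delta)},\qquad C_\Delta>0.
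\end{equation}
At $\nu=N$ the null states are exactly the trace relations. Moreover, $(\nu)_k\ge0$ holds for all $k$ only if $\nu$ is a non-negative integer, so these are the only unitary values.

\section{Partition Functions from One Trace Relation}\label{sec:one}

If an operator vanishes, so does every term in its product with a single trace. We therefore call a subspace $\cJ\subset\cF$ a \emph{system of relations} if it is spanned by states of definite dimension, and contains each fixed-dimension component of $u\star w$ whenever $w\in\cJ$ and $u\in U_r$. By \eqref{eq:hom}, $\cI_N$ is such a system at $\nu=N$.

\paragraph{Proposition 3.} \emph{Let $\nu\in\CC$, and let $\cJ$ be a system of relations other than $0$ and $\cF$. Then $\nu=N$ is a non-negative integer and $\cJ=\cI_N$. In particular, any one nonzero trace relation generates all of them, and the partition function of the quotient is given by \eqref{eq:hecke} and \eqref{eq:fullhecke}.}

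\medskip
The two displayed terms of \eqref{eq:extreme} create and annihilate a single trace. To use them we must separate them from the intermediate terms, which contain the interactions. The operator $K$ would do this, but it is not given as a mode of any local field. The next lemma shows that it preserves $\cJ$ nevertheless.

\paragraph{Lemma 2.} \emph{Every system of relations satisfies $K\cJ\subset\cJ$.}

\paragraph{Proof.} Take $w\in\cJ$ of dimension $\Delta$. Let $\ell$ be any linear functional that vanishes on $\cJ$ and on all states of dimension other than $\Delta$. It suffices to show that $\ell(Kw)=0$.

For an operator $X$ built from the fields of one copy, define $\widehat X$ on monomials $m$ of support $k$ by
\begin{equation}
\widehat Xm=[\,X\Omega\otimes m\,]+\sum_{i=1}^k[\,X^{(i)}m\,].\label{eq:hat}
\end{equation}
If $X=a(1)$ with $a\in U_1$, this is the sum over matchings in $a\star m$. If $a=\Omega$, it is $(\nu-k)m+km=\nu m$. Consequently
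\begin{equation}
\ell\big(\widehat{a(1)}\,w\big)=0\qquad\text{for every }a\in\cH.\label{eq:local}
\end{equation}
Each $X^{(i)}$ acts on one cycle, and $\ell$ selects one total dimension. Therefore $\ell(\widehat Xw)$ is a \emph{finite} sum of single-cycle matrix elements,
\begin{equation}
\ell(\widehat Xw)=\sum_\alpha\langle v'_\alpha|X^{(i_\alpha)}|v_\alpha\rangle,\label{eq:finite}
\end{equation}
between states that do not depend on $X$.

On the positive real axis put $\Theta(x)=T(x)+\bar T(x)$, and consider
\begin{equation}
G(x_1,\dots,x_n)=\ell(\widehat Xw),\qquad X=\Theta(x_1)\cdots\Theta(x_n),\qquad x_1>\dots>x_n>0.
\end{equation}
By (iv), the stress tensor of copy $i$ acts on an $r$-cycle as
\begin{equation}
T^{(i)}(z)=\frac1{z^2}\Big[\frac1{r^2}\sum_{j\in\mathbb Z}L_j^{\rm seed}\,t^{-j}+\frac c{24}\Big(1-\frac1{r^2}\Big)\Big],\label{eq:cover}
\end{equation}
where $t$ is the branch of $z^{1/r}$ belonging to that copy. The Virasoro Ward identities make each term of \eqref{eq:finite} a rational function of the $x_j^{1/r}$. Hence $G$ is a rational function of the $x_j^{1/L}$, where $L$ is a common multiple of the cycle lengths that occur.

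Now take $2>x_1>\dots>x_n>1$. The insertions lie in a disc about $1$ that excludes the origin, so their operator product expansion about $1$ converges. It expresses $X$ as a sum of local operators $a(1)$, where $a$ runs over the fixed-dimension components of the seed state $\Theta(x_1-1)\cdots\Theta(x_n-1)\Omega$. This expansion is the same in every term of \eqref{eq:finite}. By \eqref{eq:local}, $G$ vanishes on this open region. Being rational, it vanishes identically.

Every coefficient of the mode expansion of $G$ about the origin is therefore zero. The coefficient of $x_1^{-2}\cdots x_n^{-2}$ gives $\ell(\widehat Xw)=0$ for $X=\Theta_0^n$, where $\Theta_0$ is the coefficient of $x^{-2}$ in $\Theta(x)$. By linearity the same holds for $X=f(\Theta_0)$, with $f$ any polynomial.

According to \eqref{eq:cover} and (i), $\Theta_0^{(i)}$ acts as $\Delta_v/r$ on a factor $v\in U_r$ of orbifold dimension $\Delta_v$. Only finitely many such numbers occur in $w$, and all are positive. Choose $f$ equal to $1$ on them, with $f(0)=0$. The first term of \eqref{eq:hat} then vanishes, and each of the other $k$ terms returns the monomial. Thus $\widehat Xw=Kw$, and $\ell(Kw)=0$. \hfill$\square$

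\paragraph{Proof of Proposition 3.} By Lemma 2, $\cJ$ is the direct sum of the spaces $\cJ_k=\cJ\cap\cF_k$. We may therefore project \eqref{eq:extreme} to a fixed support as well as a fixed dimension. For $w\in\cJ_k$ and $u\in U_r$ this gives
\begin{equation}
uw\in\cJ,\qquad (\nu-k+r)_r\,\partial_uw\in\cJ .
\end{equation}
Regard $w$ as a polynomial in the basis of single traces. It involves finitely many of them. By (iii), $u$ can be chosen so that $\partial_uw=\partial w/\partial v$ for any specified basis element $v\in U_r$. For $r=1$ no vacuum component of $u$ is needed, since $\langle\Omega,v\rangle=0$. So we have two operations that stay inside $\cJ$:
\begin{enumerate}
\item[(a)] multiplication by any single trace;
\item[(b)] differentiation by any single trace, lowering the support from $k$ to $k-r$, unless $\nu$ is an integer with $k-r\le\nu<k$.
\end{enumerate}

Take $0\ne w\in\cJ_k$ and choose a monomial that occurs in it. Let $\partial$ be the product of the derivatives by the factors of that monomial. All monomials of $w$ have the same support, so $\partial w$ is a nonzero constant. If $\nu\notin\{0,1,\dots,k-1\}$, (b) allows every one of these derivatives. Then $1\in\cJ$, and (a) gives $\cJ=\cF$, which was excluded. Hence $\nu=N$ is a non-negative integer, and $k>N$ whenever $\cJ_k\neq0$. This proves $\cJ\subset\cI_N$.

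Conversely, let $m$ be any monomial of support greater than $N$. The space $U_1$ is infinite dimensional, so it has a basis element $y$ that occurs in neither $w$ nor $m$. Up to nonzero constants, (a) and (b) give the sequence
\begin{equation}
w\ \longrightarrow\ y^{N+1}w\ \xrightarrow{\ \partial\ }\ y^{N+1}\ \longrightarrow\ m\,y^{N+1}\ \xrightarrow{\ (\partial/\partial y)^{N+1}\ }\ m .
\end{equation}
The support exceeds $N$ at every intermediate step, so every derivative is allowed. Thus $m\in\cJ$ and $\cJ=\cI_N$. \hfill$\square$

\medskip
For a seed with fermions, taken in the NS sector of the orbifold, the tensor products and the symmetric algebra are graded. The cycle spectrum in (i) and the operator \eqref{eq:fullhecke} then depend on spin structures. The proofs of Propositions 2 and 3 use this spectrum only through its discreteness and the positive lower bound on $\Delta_v/r$. They apply with the usual signs, and with $y$ chosen bosonic.

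\paragraph{$N=1$:} The monomial $T^2\in\cF_2$ gives the relation
\begin{equation}
:\!\Big(\sum_iT^{(i)}\Big)\Big(\sum_jT^{(j)}\Big)\!:\;-\;\sum_i:\!T^{(i)}T^{(i)}\!:\;=0 .
\end{equation}
It involves only the holomorphic stress tensor, yet it removes all twisted sectors and reduces $\cF$ to the seed. As a check on \eqref{eq:norm}, the norm of $T^2$ is $\nu(\nu-1)c^2/2$, and that of the single trace subtracted above is $\nu(c^2/2+4c)$. Their sum is $(\nu c)^2/2+4\nu c$, the norm of $L_{-2}^2|0\rangle$ at central charge $\nu c$.

\paragraph{One twist operator:} At $\nu=N$, pick any $n>N$ and impose only $\sigma_n=0$ for the bare twist of length $n$. This is a nonzero element of $\cI_N$, so every trace relation follows. The simplest form of the exclusion principle is thus equivalent to the full nonlinear hierarchy, once it is closed under the operator product. The joining rule of the cluster model is too weak for this: there, all $N$ identities of Proposition 1 are still needed after setting $A_n=0$ for every $n>N$.

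\paragraph{$K3$ and $T^4$:} These seeds have an $SU(2)$ current algebra at level one, so $(J^+_{-1})^2\Omega=0$ on each copy. The overlap terms in $(J^+_{-1})^{N+1}|0\rangle$ vanish, and this state is the monomial $(J^+)^{N+1}\in\cF_{N+1}$. At $\nu=N$, the single condition
\begin{equation}
(J^+_{-1})^{N+1}|0\rangle=0,
\end{equation}
which is the current algebra null vector behind the charge bound of~\cite{MS}, therefore generates every trace relation of the D1--D5 orbifold, BPS or not.

\section{Thermodynamics}

Once the vacuum energy is removed, the trace relations act on the large $N$ Fock space as the cutoff $K\le N$. We now find the energy, and for the oscillator model the temperature, at which this cutoff takes effect.

\subsection{The first trace relation}

For $N\ge1$ the lightest trace relation of the bosonic orbifold has dimension
\begin{equation}
\Delta_*=\begin{cases}
(N+1)\Delta_1,&\Delta_1\le\frac c{16},\\[1mm]
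(N+1)\frac c{16},&\Delta_1>\frac c{16},\ N\text{ odd},\\[1mm]
(N+1)\frac c{16}+\min\big(\Delta_1-\frac c{16},\frac{5c}{144}\big),&\Delta_1>\frac c{16},\ N\text{ even}.
\end{cases}
\end{equation}
To see this, write the lowest dimension in $U_r$ as $rc/16+\epsilon_r$. Then $\epsilon_1=\Delta_1-c/16$, while $\epsilon_r=\frac c{48}(r-4/r)$ for $r\ge2$. The latter increases with $r$, starting from $\epsilon_2=0$ and $\epsilon_3=5c/144$. If $\epsilon_1\le0$, the minimum is attained by $N+1$ untwisted excitations. Otherwise one uses two-cycles, together with one cycle of length one or three when $N+1$ is odd. Raising the support above $N+1$ costs at least $c/16>\epsilon_3$. By Proposition 2 the finite and infinite $N$ spectra agree below $\Delta_*$ and differ at $\Delta_*$.

\subsection{The critical window}

The oscillator model has shifted energies $\widetilde\omega(m,n)=n+(m-1)/n$ with degeneracy $m+1$, where $m\ge0$ and $n\ge1$. It condenses at $\beta_c\sim N^{-1/6}$~\cite{source}. Let a prime denote omission of the zero mode $(m,n)=(0,1)$, and put $\widetilde Z_\infty=\prod'(1-e^{-\beta\widetilde\omega})^{-(m+1)}$. Equation \eqref{eq:clusterZ} gives
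\begin{equation}
\frac{\widetilde Z_N}{\widetilde Z_\infty}={\rm Prob}(K\le N),\qquad
\log\langle e^{isK}\rangle=\sum_{l\ge1}{\sum_{m,n}}'\,\frac{m+1}{l}\,e^{-l\beta\widetilde\omega}\big(e^{isnl}-1\big),\label{eq:prob}
\end{equation}
in the thermal ensemble of the unconstrained excited modes. The cumulants of $K$ are
\begin{equation}
\kappa_j=\sum_{l\ge1}l^{j-1}g_j(l\beta),\qquad g_j(t)={\sum_{m,n}}'(m+1)\,n^je^{-t\widetilde\omega}.
\end{equation}
As $t\to0$, we have $\sum_m(m+1)e^{-t(m-1)/n}=(n/t)^2(1+O(t))$ uniformly in $n$. Hence $t^{j+5}g_j(t)\to(j+2)!$. This function is bounded on $t>0$, because $g_j$ decays exponentially at large $t$. Dominated convergence in $l$ then gives
\begin{equation}
\kappa_j\sim(j+2)!\,\zeta(6)\,\beta^{-j-5}\qquad(\beta\to0).
\end{equation}

The weights in \eqref{eq:prob} are positive, so $\log\langle e^{isK}\rangle$ differs from $is\kappa_1-s^2\kappa_2/2$ by at most $|s|^3\kappa_3/6$. Since $\kappa_3/\kappa_2^{3/2}=O(\beta^{5/2})$, the variable $(K-\kappa_1)/\sqrt{\kappa_2}$ converges to a standard Gaussian, as happens for trapped ideal Bose gases~\cite{CD}. Convergence to a continuous distribution function is uniform, and therefore
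\begin{equation}
\frac{\widetilde Z_N}{\widetilde Z_\infty}=\frac12\,{\rm erfc}\Big(\frac{\kappa_1-N}{\sqrt{2\kappa_2}}\Big)+o(1)\qquad(\beta\to0),
\end{equation}
uniformly in $N$. Here $\kappa_1$ is the exact capacity $N_{\rm ex}^{\rm max}$ of~\cite{source}. At the condensation point $N=\kappa_1$ the trace relations remove asymptotically one half of the thermal weight. They pass from negligible to dominant across a window of relative width $\sqrt{\kappa_2}/\kappa_1\propto N^{-5/12}$.

\end{document}
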